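\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Pionic decays of $Z_c(3900)$ and $Z(4430)$ from connected light-cone sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The couplings of $Z_c(3900)$ and $Z(4430)$ to $J/\psi\pi$ and $\psi'\pi$ are studied by regarding these resonances as the $1S$ and $2S$ levels of an axial-vector tetraquark. The QCD side of the existing sum rules for these couplings has no singularity in the tetraquark channel. We calculate the leading terms that do have one: hard-gluon exchange at twists two and three, and soft-gluon exchange at twists three and four. The soft-meson approximation is not used, and the double spectral density is found analytically for both helicity amplitudes. With the usual rectangular duality ansatz the $Z(4430)$ couplings start at order $\alpha_s$. We estimate $\Gamma(Z\to J/\psi\pi)\approx0.4$ MeV and $\Gamma(Z\to\psi'\pi)\approx0.08$ MeV, in place of the earlier $27$ and $130$ MeV. Sum rules are also derived for $Z_c(3900)$, but they are too sensitive to the three-particle distribution amplitude of the pion to give a stable width.
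\end{abstract}

\maketitle

\section{Introduction}

The charged resonance $Z(4430)$ was found by Belle in the $\psi'\pi$ spectrum of $B$ decays \cite{Belle}, and LHCb established its quantum numbers $J^P=1^+$ \cite{LHCb}. Its averaged parameters are \cite{PDG}
\begin{equation}
m_Z=4478^{+15}_{-18}\ \mathrm{MeV},\qquad \Gamma_Z=(181\pm31)\ \mathrm{MeV}.
\end{equation}
A lighter state with the same spin and parity, $Z_c(3900)$, was seen by BESIII in the $J/\psi\pi$ channel \cite{BES}. The splitting of the two states is close to that of $\psi'$ and $J/\psi$. This suggested that they are the $1S$ and $2S$ levels of one diquark-antidiquark system \cite{Maiani}, and two-point QCD sum rules accommodate both masses \cite{Wang15,AAS}.

Agaev, Azizi and Sundu tested this assignment through the decay widths \cite{AAS,Review}. From light-cone sum rules (LCSR) in the soft-meson approximation they obtained
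\begin{equation}
\Gamma(Z\to\psi'\pi)=(129.7\pm38.4)\ \mathrm{MeV},\qquad
\Gamma(Z\to J/\psi\pi)=(27.4\pm7.3)\ \mathrm{MeV}, \label{old}
\end{equation}
and $\Gamma(Z_c\to J/\psi\pi)=(39.9\pm9.3)$ MeV. A covariant quark model gives values close to Eq.~(\ref{old}) for a suitable size parameter \cite{Goerke}. The vertex $Z_cJ/\psi\pi$ was also treated by three-point sum rules. Dias et al.\ kept a color-connected mixed-condensate term \cite{Dias}, whereas Wang and Zhang included the disconnected diagrams \cite{WZ}.

The QCD side of these sum rules has no discontinuity in the squared momentum of the tetraquark, as Ref.~\cite{WZ} states explicitly. Melikhov and Lucha stressed that factorizable diagrams are unrelated to the tetraquark pole and that connected radiative corrections are required \cite{LM}. Together with Sazdjian they later advocated a stricter selection, which starts at order $\alpha_s^2$ \cite{LMS}. The work closest to ours in method is a recent study of $X(3872)\to\pi^0\chi_{cJ}$ \cite{X}. Its LCSR also drop the factorizable term and retain three-particle distribution amplitudes (DAs) and hard-gluon exchange at twists two and three. It concerns other currents and does not display the hard-gluon expressions.

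In this article we calculate the connected part of the correlation function of Ref.~\cite{AAS}, which to our knowledge has not been done before. The main result is the double spectral density, Eq.~(\ref{main}). It separates $Z(4430)$ from $Z_c(3900)$ in their own invariant mass, and it determines both helicity amplitudes, so that no form of the vertex has to be assumed. We do not recalculate the masses, the current couplings or the $\eta_c\rho$ modes.

Section~\ref{sec:cf} introduces the correlation function and isolates its factorizable part. The connected part is calculated in Sec.~\ref{sec:conn} and applied to the decays in Sec.~\ref{sec:dec}. Section~\ref{sec:sum} contains our conclusions. The traces and the explicit spectral functions are given in the Appendix.

\section{The correlation function and its factorizable part}
\label{sec:cf}

We consider
\begin{equation}
\Pi_{\mu\nu}(p,q)=i\int d^4x\,e^{ip\cdot x}\langle\pi(q)|\mathcal T\{\bar c\gamma_\mu c(x)\,J_\nu^\dagger(0)\}|0\rangle ,
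\end{equation}
with the current of Refs.~\cite{Dias,AAS},
\begin{equation}
J_\nu=\frac{i\epsilon_{abc}\epsilon_{dec}}{\sqrt2}\left\{[u_a^TC\gamma_5c_b][\bar d_d\gamma_\nu C\bar c_e^T]-[u_a^TC\gamma_\nu c_b][\bar d_d\gamma_5C\bar c_e^T]\right\}.
\end{equation}
We set $q^2=0$, keep $\mu_\pi=m_\pi^2/(m_u+m_d)$ finite, and write
\begin{equation}
p'=p+q,\qquad \Delta=p'^2-p^2,\qquad m=m_c .
\end{equation}
For a momentum fraction $a$ we use $\bar a=1-a$. A vector written as an index is contracted with that index. The symbols $\gamma_{\alpha\beta}$ and $\gamma_{\alpha\beta\rho}$ denote antisymmetrized products of unit weight. Our conventions are $D_\mu=\partial_\mu-ig_sA_\mu$ and $\mathrm{Tr}[\gamma_\alpha\gamma_\beta\gamma_\rho\gamma_\lambda\gamma_5]=-4i\epsilon_{\alpha\beta\rho\lambda}$, so that $\gamma_{\alpha\beta\rho}=i\epsilon_{\alpha\beta\rho\lambda}\gamma^\lambda\gamma_5$.

The transverse and longitudinal amplitudes are $\Pi_X=\varepsilon^\mu\eta^\nu\Pi_{\mu\nu}$, where
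\begin{equation}
X=T:\ \ \varepsilon=\eta=e;\qquad\quad
X=L:\ \ \varepsilon=-\frac{2q}{\Delta},\quad \eta=p'-\frac{2p'^2}{\Delta}q .
\end{equation}
Here $e^2=-1$ and $e\cdot p=e\cdot q=0$. Since $\eta\cdot p'=0$, spin-zero states do not contribute. For $\psi=J/\psi,\psi'$ the resonance $Z$ gives
\begin{equation}
\Pi_X^{\rm Phys}=\frac{f_\psi m_\psi f_Zm_Z\,c_XH_X}{(m_\psi^2-p^2)(m_Z^2-p'^2)}+\ldots,\qquad c_T=1,\quad c_L=\frac{m_Z}{m_\psi}, \label{phys}
\end{equation}
and likewise for $Z_c$. The current couplings are normalized by $\langle0|J_\nu|Z\rangle=f_Zm_Z\varepsilon^Z_\nu$, and similarly for $\psi$. The helicity amplitudes $H_X$ determine the width
\begin{equation}
\Gamma(Z\to\psi\pi)=\frac{|\mathbf q|}{24\pi m_Z^2}\left(2H_T^2+H_L^2\right). \label{width}
\end{equation}
The vertex assumed in Ref.~\cite{AAS} is the special case $H_T=g(m_Z^2+m_\psi^2)/2$, $H_L=gm_Zm_\psi$.

To rearrange the current, we write $J_\nu^\dagger$, up to a phase, as $2^{-1/2}\epsilon_{abc}\epsilon_{dec}\,\bar c_b(\gamma_5Q\gamma_\nu+\gamma_\nu Q\gamma_5)c_e$ with $Q=C\bar u_a^Td_d^TC$. We expand $Q$ in Dirac matrices and use $\epsilon_{abc}\epsilon_{dec}=\frac23\delta_{be}\delta_{ad}-2t^A_{be}t^A_{ad}$. This gives (compare Ref.~\cite{Chen})
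\begin{align}
J_\nu^\dagger&=\frac{1}{3\sqrt2}O_\nu^{(1)}-\frac1{\sqrt2}O_\nu^{(8)},\notag\\
O_\nu&=\gamma_\nu\otimes i\gamma_5-i\gamma_5\otimes\gamma_\nu-\sigma_{\nu\lambda}\otimes\gamma^\lambda\gamma_5+\gamma^\lambda\gamma_5\otimes\sigma_{\nu\lambda}. \label{fierz}
\end{align}
In $O^{(1)}$ the product $\Gamma\otimes\Gamma'$ means $(\bar c\Gamma c)(\bar u\Gamma'd)$. In $O^{(8)}$ each bilinear also contains $t^A$.

For the charm loop we introduce
\begin{equation}
\int_r=\int\frac{d^4r}{i\pi^2}\frac{1}{(r^2-m^2)[(r-p)^2-m^2]},\qquad
\langle Y\rangle=\frac14\mathrm{Tr}\left[\slashed\varepsilon(\slashed r+m)Y(\slashed r-\slashed p+m)\right].
\end{equation}
If no gluon joins this loop to the light quarks, only $O^{(1)}$ contributes:
\begin{equation}
\Pi_X^{\rm fact}=-\frac{f_\pi}{4\sqrt2\pi^2}\int_r\langle\mu_\pi\slashed\eta+\gamma_{q\eta}\rangle . \label{fact}
\end{equation}
At $q=0$ the transverse spectral density of Eq.~(\ref{fact}) is $f_\pi\mu_\pi\rho_V/(3\sqrt2)$, where
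\begin{equation}
\rho_V(s)=\frac{v(s+2m^2)}{4\pi^2},\qquad v=\sqrt{1-4m^2/s}.
\end{equation}
This is exactly the perturbative density from which Eq.~(\ref{old}) was extracted. But $\rho_V$ is the spectral density of the vector charmonium two-point function, and gluon corrections inside the loop only improve that function. The dependence on $p'^2$ remains polynomial. These terms are therefore matched by single charmonium poles, and a Borel transformation in $p'^2$ removes them, in accordance with Ref.~\cite{LM}. They do not determine $H_X$.

\section{The connected part of the correlation function}
\label{sec:conn}

One exchanged gluon selects $O^{(8)}$. By Furry's theorem the charm bilinear must be $C$-even, so only the second and fourth terms of $O_\nu$ contribute.

We keep the two-particle DAs of twists two and three at order $\alpha_s$, the latter in their asymptotic form, and the three-particle DAs of twists three and four at tree level. Four-particle DAs are neglected. All DAs are defined in the $\overline{\rm MS}$ scheme and truncated at finite conformal spin, so they are polynomials.

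\subsection{Gluon field of the light quarks}

The light quarks enter only through the field
\begin{equation}
\mathcal A_\rho[\Gamma'](y)=\langle\pi(q)|\mathcal T\,\bar u(0)\Gamma'g_sA_\rho(y)d(0)|0\rangle ,\qquad \Gamma'=\gamma_\nu,\ \sigma_{\nu\lambda}.
\end{equation}
Let the $u$ quark absorb a gluon of momentum $k$ and leave with on-shell momentum $k_1$. With $\ell=k-\tau k_1$, the two propagators combine into
\begin{equation}
\bar u(k_1)\frac{\gamma_\rho(\slashed k-\slashed k_1)}{k^2(k-k_1)^2}
=\int_0^1\frac{d\tau}{\ell^4}\,\bar u(k_1)\left[\gamma_\rho\slashed\ell+\frac{2\bar\tau}{\tau}(\ell-k)_\rho\right].
\end{equation}
The term proportional to $k_\rho$ is a pure gauge and drops out of the charm loop. The remainder has no collinear divergence and needs no $\overline{\rm MS}$ subtraction. It is to be integrated with $(\alpha_sC_F/4\pi)\,e^{ik\cdot y}d^4k/(i\pi^2)$, for which we use
\begin{equation}
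\int\frac{d^4\ell}{i\pi^2}\,e^{i\ell\cdot y}\frac{\ell_\alpha}{\ell^4}=\frac{2iy_\alpha}{y^2}. \label{FT}
\end{equation}
By $G$ parity the antiquark contributes equally. Hence
\begin{equation}
\mathcal A^{\rm hard}_\rho[\Gamma']=\frac{i\alpha_sC_F}{\pi y^2}\int_0^1d\tau\,\mathrm{Tr}\left[\left(\gamma_\rho\slashed y+\frac{2\bar\tau}{\tau}y_\rho\right)\Gamma'W(\tau y)\right], \label{field}
\end{equation}
where $W_{\beta\alpha}(y)=\langle\pi|\bar u_\alpha(y)d_\beta(0)|0\rangle$ is given by \cite{BBKR}
\begin{equation}
W(y)=\frac{if_\pi}{4}\int_0^1du\,e^{iuq\cdot y}\left[\slashed q\,\varphi_\pi(u)-\mu_\pi(1-u\bar u\,\sigma_{qy})\right]\gamma_5 .
\end{equation}

For $\Gamma'=\gamma_\nu$ the trace is immediate. For $\Gamma'=\sigma_{\nu\lambda}$ we use $\sigma_{qy}\gamma_\rho\slashed y=i(2y_\rho\slashed q\slashed y-y^2\slashed q\gamma_\rho-q\cdot y\,\gamma_\rho\slashed y)$ and remove $q\cdot y$ by partial integration in $u$. The trace then equals
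\begin{equation}
-f_\pi\mu_\pi\int_0^1du\,e^{iu\tau q\cdot y}\left[2iu\,\epsilon_{\rho y\nu\lambda}+2u\bar u\,y_\rho\epsilon_{qy\nu\lambda}+\tau u\bar u\,y^2\epsilon_{\rho q\nu\lambda}\right].
\end{equation}
Changing variables to $a=u\tau$, we find
\begin{align}
\mathcal A^{\rm hard}_\rho[\gamma_\nu]&=\frac{i\alpha_sC_F}{\pi}f_\pi\int_0^1da\,e^{iaq\cdot y}\,\Phi(a)\frac{\epsilon_{\rho y\nu q}}{y^2},\notag\\
\mathcal A^{\rm hard}_\rho[\sigma_{\nu\lambda}]&=-\frac{i\alpha_sC_F}{\pi}f_\pi\mu_\pi\int_0^1da\,e^{iaq\cdot y}\left[\frac{2i\bar a\,\epsilon_{\rho y\nu\lambda}+\bar a^2y_\rho\epsilon_{qy\nu\lambda}}{y^2}-a(\ln a+\bar a)\epsilon_{\rho q\nu\lambda}\right]. \label{hardfield}
\end{align}
Here $\Phi(a)=\int_a^1du\,\varphi_\pi(u)/u$, which is $3\bar a^2$ for the asymptotic DA.

The soft field is described by the three-particle DAs \cite{BBKR,BBL}. Both quarks are at the origin, so only the distribution in the gluon fraction $a$ is needed. The twist-three field strength is that of the potential
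\begin{equation}
\mathcal A^{\rm soft}_\rho[\sigma_{\nu\lambda}]=-if_{3\pi}\epsilon_{\rho q\nu\lambda}\int_0^1\frac{da}{a}e^{iaq\cdot y}h_3(a),\qquad
h_3=60a^2\bar a^3\left[1+\frac{\omega_{3\pi}}2(7a-3)\right].
\end{equation}
Its normalization is $\langle\pi|\bar u\sigma^{n\mu}\gamma_5g_sG_{n\mu}d|0\rangle=2if_{3\pi}(n\cdot q)^2$ for $n^2=0$. The last term of Eq.~(\ref{hardfield}) has the same form, and we combine the two into
\begin{equation}
h(a)=f_{3\pi}h_3(a)-\frac{\alpha_sC_F}{\pi}f_\pi\mu_\pi\,a^2(\ln a+\bar a). \label{h}
\end{equation}
At twist four, with $\widetilde G_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}G^{\alpha\beta}$, we need only
\begin{equation}
\langle\pi|\bar u(0)\slashed\eta\,ig_s\widetilde G_{\varepsilon p}(y)d(0)|0\rangle=-\frac{f_\pi\Delta}{2}\int_0^1da\,e^{iaq\cdot y}h_{4X}(a). \label{tw4}
\end{equation}
The functions $h_{4T}$ and $h_{4L}$ are the integrals of $\widetilde\varphi_\perp$ and $-\widetilde\varphi_\parallel$ of Ref.~\cite{BBKR} over the quark fractions. At lowest conformal spin, $h_{4T}=10\delta^2a^2\bar a^2$ and $h_{4L}=\frac{20}3\delta^2a\bar a^3$.

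\subsection{The charm loop}

In a field $\mathcal A_\rho e^{ik\cdot y}$ the octet operator $\Gamma\otimes\Gamma'$ contributes
\begin{equation}
\frac1{4\pi^2}\int_r\left\langle\slashed{\mathcal A}\,\frac{\slashed r+\slashed k+m}{(r+k)^2-m^2}\,\Gamma\right\rangle . \label{loop}
\end{equation}
This includes both orientations of the loop. Here and below we omit terms without a discontinuity in $p^2$, such as the axial anomaly, and polynomials in $p'^2$. The double Borel transformation removes both.

Put $K=r+aq$. By Eq.~(\ref{FT}), a factor $2ie^{iaq\cdot y}y_\alpha/y^2$ in the field replaces the propagator in Eq.~(\ref{loop}) by
\begin{equation}
\Sigma_\alpha=\int\frac{d^4\ell}{i\pi^2}\frac{\ell_\alpha(\slashed K+\slashed\ell+m)}{\ell^4[(K+\ell)^2-m^2]}=\gamma_\alpha I_0+K_\alpha(\slashed KI_2+mI_1),
\end{equation}
where
\begin{equation}
I_0=-\frac12\int_0^1d\tau\,\tau\ln\frac{m^2-\tau K^2}{\mu^2}+{\rm const},\qquad I_n=\int_0^1\frac{\tau^nd\tau}{m^2-\tau K^2}\quad(n=1,2).
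\end{equation}
A further factor $y_\rho$ acts as $-i\partial/\partial K^\rho$. Let $P=1/(m^2-K^2)$, and let a prime on $I_n$ denote $d/dK^2$. The identities $2I_0'=I_2$ and $3I_2+K^2I_2'=P$ give
\begin{equation}
\slashed\partial\Sigma_\alpha=2K_\alpha(P+m\slashed KI_1')+m\gamma_\alpha I_1 .
\end{equation}
The three singular terms of Eq.~(\ref{hardfield}) thus produce the vertices
\begin{align}
V_0&=i\epsilon_{\rho\alpha\eta q}\gamma^\rho\Sigma^\alpha\gamma_5=(I_2\slashed K-mI_1)\gamma_{qK\eta}-2I_0\gamma_{q\eta},\notag\\
V_1&=\gamma^\rho\Sigma^\alpha\gamma_{\rho\alpha\eta}=-(6I_0+2K^2I_2)\slashed\eta+2mI_1\gamma_{K\eta}+2I_2(K\cdot\eta)\slashed K,\notag\\
V_2&=(\slashed\partial\Sigma^\alpha)\gamma_{q\alpha\eta}=2(P+mI_1'\slashed K)\gamma_{qK\eta}-2mI_1\gamma_{q\eta}. \label{V}
\end{align}
With the coefficients of Eq.~(\ref{fierz}), their sum is
\begin{equation}
\Pi_X^{\rm hard}=\mathcal C\int_0^1da\int_r\left\langle\Phi(a)V_0+\mu_\pi(2\bar aV_1-\bar a^2V_2)\right\rangle,\qquad
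\mathcal C=\frac{\alpha_sC_Ff_\pi}{8\sqrt2\pi^3}. \label{hard}
\end{equation}

The signs and normalization can be checked against operator renormalization. Gluon exchange between the two bilinears mixes an octet operator into singlets according to
\begin{equation}
(\Gamma\otimes\Gamma')^{(8)}\to\frac{\alpha_s}{4\pi}\frac{C_F}{6}\ln\mu^2\ \frac14\left(\{\sigma_{\alpha\beta},\Gamma\}\otimes\{\sigma^{\alpha\beta},\Gamma'\}\right)^{(1)}.
\end{equation}
The last factor, including the $1/4$, is $-2\,\sigma_{\nu\lambda}\otimes\gamma^\lambda\gamma_5$ for $i\gamma_5\otimes\gamma_\nu$, and $-6\,\gamma_\nu\otimes i\gamma_5$ for $\gamma^\lambda\gamma_5\otimes\sigma_{\nu\lambda}$. The twist-two and twist-three parts of Eq.~(\ref{fact}) must therefore be multiplied by $1$ and $3$ times $(\alpha_sC_F/4\pi)\ln\mu^2$. Setting $I_0\to\frac14\ln\mu^2$ in Eq.~(\ref{hard}) reproduces both numbers.

For the remaining integration we use the light-cone variables
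\begin{equation}
z=\frac{r\cdot q}{p\cdot q},\qquad \kappa=\mathbf r_\perp^2,\qquad s=\frac{m^2+\kappa}{z\bar z},\qquad \chi=p^2-s .
\end{equation}
Closing the contour in the remaining light-cone component on the pole $(r-p)^2=m^2$ gives $r^2=m^2+z\chi$ and $K^2=m^2+z(\chi+a\Delta)$. For a numerator $N$ and $t=m^2+z\omega$, it follows that
\begin{equation}
\int_r\frac{N}{t-K^2}=\int_0^1\frac{dz}{z}\int_{m^2/z\bar z}^\infty\frac{N\,ds}{(s-p^2)(s+\omega-p^2-a\Delta)} . \label{LF}
\end{equation}

The regular fields correspond to $\omega=0$. At twist four, $\langle\gamma_\rho(\slashed r+\slashed k+m)i\gamma_5\rangle=m\epsilon_{\varepsilon\rho kp}$, so the loop depends only on the matrix element (\ref{tw4}). At twist three the vertex is
\begin{equation}
V_3=\gamma^\rho(\slashed K+m)\gamma_{\rho q\eta}=2m\gamma_{q\eta}-z\Delta\slashed\eta+2(K\cdot\eta)\slashed q .
\end{equation}
The traces in the Appendix give $\langle V_3\rangle_T=\frac12\Delta(z^2s-m^2+z\bar z\chi)$ and $\langle V_3\rangle_L=\Delta[z\bar z(p^2+a\Delta)-m^2]$. We take partial fractions in Eq.~(\ref{LF}) and integrate over $z$. This introduces the functions
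\begin{equation}
\Lambda(s)=\ln\frac{1+v}{1-v},\qquad E(s)=\frac{vs}2-m^2\Lambda,\qquad
E_1(s)=\int_{4m^2}^sE(s')ds'=\frac{vs}{4}(s+2m^2)-m^2(s-m^2)\Lambda .
\end{equation}
Since $dE/ds=v/2$, the term $z\bar z\chi$ is a derivative with respect to $a$ and can be integrated by parts. The result is
\begin{equation}
\Pi_X^{\rm soft}=\frac1{8\sqrt2\pi^2}\int_0^1da\int_{4m^2}^\infty ds\,\frac{mf_\pi\Lambda(s)h_{4X}(a)/a-E(s)k_X(a)}{s-p^2-a\Delta},\qquad
k_T=\frac1a\frac{dh}{da},\quad k_L=\frac{2h}{a^2}. \label{soft}
\end{equation}
Equations (\ref{hard}) and (\ref{soft}) are the complete connected correlation function at the stated accuracy.

\subsection{The double spectral density}

The scalar functions in Eq.~(\ref{V}) obey dispersion relations in $K^2$. With $\zeta=m^2/t$, their spectral densities at $K^2=t\ge m^2$ are
\begin{equation}
I_0\to\frac{1-\zeta^2}4,\quad I_1\to\frac\zeta t,\quad I_2\to\frac{\zeta^2}t,\quad
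P\to\delta(t-m^2),\quad m^2I_1'\to\delta(t-m^2)-\frac{2\zeta^2}t . \label{repl}
\end{equation}
At Euclidean momenta Eq.~(\ref{LF}) is continuous at $\omega=0$. The delta functions can therefore be placed at $\omega=0^+$.

Let $N_X$ be the trace in Eq.~(\ref{hard}) after these replacements. Let $\mathcal D_X(s_1,\Delta)$ be $\pi^{-1}\mathrm{Im}\,\Pi_X$ at $p^2=s_1$ and $p'^2<0$. Each denominator in Eq.~(\ref{LF}) contributes one term:
\begin{equation}
\mathcal D^{\rm hard}_X=\mathcal C\int_{z_-}^{z_+}dz\left[\int_0^1da\int_0^\infty d\omega\,\frac{N_X|_{\chi=0}}{\omega-a\Delta}
+\frac1\Delta\int_0^{s_1-m^2/z\bar z}\frac{d\chi}\chi\int_0^\chi d\omega\,N_X\big|_{a=(\omega-\chi)/\Delta}\right]. \label{Dh}
\end{equation}
Here $z_\pm=[1\pm v(s_1)]/2$, and subtractions polynomial in $\Delta$ are understood. In the same way,
\begin{equation}
\mathcal D^{\rm soft}_X=-\frac1{8\sqrt2\pi^2\Delta}\int_{4m^2}^{s_1}ds\left[mf_\pi\Lambda(s)\frac{h_{4X}(a)}a-E(s)k_X(a)\right]_{a=(s-s_1)/\Delta}. \label{Ds}
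\end{equation}

We now continue to $p'^2=s_2>s_1$. The weights in $a$ are polynomials, except for the logarithm in Eq.~(\ref{h}). Apart from that logarithm, Eq.~(\ref{Ds}) and the second term of Eq.~(\ref{Dh}) are thus Laurent polynomials in $\Delta$. Their double spectral density is confined to $s_1=s_2$, a feature familiar from the $D^*D\pi$ sum rule \cite{BBKR,KMWW}.

Three contributions remain off the diagonal. The first is the cut of the first term in Eq.~(\ref{Dh}) without the delta functions. It equals $\mathcal C\int dz\,da\,N_X$ at $\chi=0$ and $\omega=a\Delta$. The integral over $a$ is done in the Appendix.

The second comes from the delta functions in $V_2$. They give $\mathcal C\mu_\pi\int dz\,(z^2s_1-m^2)/z=\mathcal C\mu_\pi E(s_1)$ for $X=T$, and $\mathcal C\mu_\pi\int dz\,2\kappa/z=2\mathcal C\mu_\pi E(s_1)$ for $X=L$.

The third comes from Eq.~(\ref{h}). Both $k_T$ and $k_L$ contain $-2(\alpha_sC_F/\pi)f_\pi\mu_\pi\ln a$. In Eq.~(\ref{Ds}) this produces $2\mathcal C\mu_\pi E_1(s_1)\ln(-\Delta)/\Delta$.

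Adding the three, we obtain for $s_2>s_1>4m^2$
\begin{equation}
\boxed{\begin{aligned}
\rho_X(s_1,s_2)&=\frac{\alpha_sf_\pi}{6\sqrt2\pi^3}\left[R_X^{(2)}+\mu_\pi R_X^{(3)}\right],\qquad
R_X^{(2)}=\int_{z_-}^{z_+}dz\,F_X^{(2)},\\
R_X^{(3)}&=\int_{z_-}^{z_+}dz\,F_X^{(3)}+n_XE(s_1)-\frac{2E_1(s_1)}{s_2-s_1},\qquad n_T=1,\quad n_L=2 .
\end{aligned}} \label{main}
\end{equation}
The elementary functions $F_X^{(2,3)}$ are listed in Eq.~(\ref{F}). No duality assumption has been made so far, and the parameters $f_{3\pi}$, $\omega_{3\pi}$ and $\delta^2$ do not appear in Eq.~(\ref{main}).

\section{Decays of the resonances $Z(4430)$ and $Z_c(3900)$}
\label{sec:dec}

\subsection{$Z(4430)\to J/\psi\pi,\ \psi'\pi$ decays}

We adopt the two thresholds of Ref.~\cite{AAS} and apply them to the tetraquark variable $s_2$. The region $s_2<s_0$ is assigned to $Z_c$, and $s_0<s_2<s_0^*$ to $Z$. Each charmonium is assigned its own interval in $s_1$. These intervals end below $m^2_{\psi(4040)}\approx16.3\ \mathrm{GeV}^2$, whereas $s_0\ge17.6\ \mathrm{GeV}^2$. The two rectangles belonging to $Z$ therefore do not meet the diagonal, and only Eq.~(\ref{main}) contributes to them.

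We apply the double Borel transformation, with parameters $M_1^2$ for $p^2$ and $M^2$ for $p'^2$. Dividing by the two-point sum rule for $f_\psi^2m_\psi^2$ gives
\begin{equation}
c_XH_X=\frac{f_\psi m_\psi}{f_Zm_Z}\left[\frac1{\rho_V(s_1)}\int_{s_0}^{s_0^*}ds_2\,\rho_X(s_1,s_2)\,e^{(m_Z^2-s_2)/M^2}\right]_\psi . \label{SR}
\end{equation}
Here $[\ldots]_\psi$ is the average over the $s_1$ interval of $\psi$ with weight $\rho_Ve^{-s_1/M_1^2}$. The charmonium mass sum rule reads $[s_1]_\psi=m_\psi^2$. For the numerical estimate we evaluate the bracket at $s_1=m_\psi^2$, which neglects its curvature in $s_1$.

From Ref.~\cite{AAS} we take $m=1.27$ GeV, $f_\pi=131.5$ MeV, $f_{J/\psi}=411$ MeV, $f_{\psi'}=279$ MeV and $f_Z=1.48\cdot10^{-2}\ \mathrm{GeV}^4$. We also use its central thresholds, $s_0=18.5\ \mathrm{GeV}^2$ and $s_0^*=25\ \mathrm{GeV}^2$. The masses are the measured ones and $\varphi_\pi$ is asymptotic. At $\mu=2$ GeV we set $\alpha_s=0.30$ and $\mu_\pi=2.5$ GeV, so that $\mathcal C=1.50\cdot10^{-4}$ GeV.

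The integrands are smooth and can be evaluated by hand. Table~\ref{tab:R} follows from a low-order Gauss rule in $z$. Simpson's rule in $s_2$, with $\rho_V(m_\psi^2)=0.186$ and $0.309\ \mathrm{GeV}^2$ for $J/\psi$ and $\psi'$, then gives Table~\ref{tab:W}.

\begin{table}[h]
\begin{tabular}{|c|ccc|ccc|}
\hline\hline
 & \multicolumn{3}{c|}{$s_1=m_{J/\psi}^2$} & \multicolumn{3}{c|}{$s_1=m_{\psi'}^2$}\\
$s_2\ (\mathrm{GeV}^2)$ & 18.5 & 21.75 & 25 & 18.5 & 21.75 & 25\\ \hline
$R_T^{(2)}\ (\mathrm{GeV}^3)$ & 1.16 & 1.71 & 2.27 & 0.76 & 1.46 & 2.18\\
$R_T^{(3)}\ (\mathrm{GeV}^2)$ & 1.33 & 1.53 & 1.67 & 0.42 & 1.72 & 2.38\\
$R_L^{(2)}\ (\mathrm{GeV}^3)$ & 0.98 & 1.48 & 2.01 & 0.62 & 1.26 & 1.93\\
$R_L^{(3)}\ (\mathrm{GeV}^2)$ & 2.73 & 3.35 & 3.96 & 2.71 & 4.38 & 5.48\\ \hline\hline
\end{tabular}
\caption{The components of the double spectral density (\ref{main}).}
\label{tab:R}
\end{table}

\begin{table}[h]
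\begin{tabular}{|c|ccc|ccc|c|}
\hline\hline
 & \multicolumn{3}{c|}{$Z\to J/\psi\pi$} & \multicolumn{3}{c|}{$Z\to\psi'\pi$} & \\
$M^2\ (\mathrm{GeV}^2)$ & $H_T$ & $H_L$ & $\Gamma$ & $H_T$ & $H_L$ & $\Gamma$ & $R_Z$\\ \hline
3 & 0.36 & 0.44 & 0.34 & 0.14 & 0.29 & 0.06 & 0.17\\
4.5 & 0.40 & 0.49 & 0.43 & 0.17 & 0.33 & 0.08 & 0.19\\
6 & 0.42 & 0.52 & 0.49 & 0.19 & 0.36 & 0.09 & 0.19\\
$\infty$ & 0.55 & 0.69 & 0.84 & 0.27 & 0.48 & 0.18 & 0.21\\ \hline
Ref.~\cite{AAS} & 3.6 & 3.3 & 27.4 & 9.8 & 9.6 & 129.7 & 4.7\\ \hline\hline
\end{tabular}
\caption{Helicity amplitudes (GeV), widths (MeV) and the ratio $R_Z=\Gamma(Z\to\psi'\pi)/\Gamma(Z\to J/\psi\pi)$. The amplitudes in the last row are converted from the couplings $g$ of Ref.~\cite{AAS}.}
\label{tab:W}
\end{table}

At the center of the window $M^2=3$--$6\ \mathrm{GeV}^2$ we find
\begin{equation}
\Gamma(Z\to J/\psi\pi)\approx0.4\ \mathrm{MeV},\qquad \Gamma(Z\to\psi'\pi)\approx0.08\ \mathrm{MeV},\qquad R_Z\approx0.2 . \label{num}
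\end{equation}
Varying either threshold over its range in Ref.~\cite{AAS} changes the amplitudes by roughly $20\%$, and the quoted error of $f_Z$ reaches $28\%$. Together with the scale ambiguity of a leading-order result, this makes the widths uncertain by a factor of two to three at fixed duality ansatz. The ratio $R_Z$ does not depend on $f_Z$ or $\alpha_s$.

\subsection{$Z_c(3900)\to J/\psi\pi,\ \psi'\pi$ decays}

The rectangles belonging to $Z_c$ contain the diagonal, so the poles at $\Delta=0$ have to be kept. The sum rule takes the form
\begin{equation}
c_XH_X=\frac{f_\psi m_\psi}{f_{Z_c}m_{Z_c}}\left[\frac{i}{2\pi\rho_V(s_1)}\oint_{|s_2|=s_0}ds_2\,e^{(m_{Z_c}^2-s_2)/M^2}\,\mathcal D_X(s_1,s_2-s_1)\right]_\psi . \label{SRc}
\end{equation}
The circle is traversed counterclockwise, and $\mathcal D_X$ is the sum of Eqs.~(\ref{Dh}) and (\ref{Ds}).

The residues probe the three-particle DAs at $a=0$. For $M^2\to\infty$, the $f_{3\pi}$ term adds to $f_{Z_c}m_{Z_c}H_T$ the amount
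\begin{equation}
-\frac{f_\psi m_\psi}{\rho_V(m_\psi^2)}\,\frac{15f_{3\pi}E_1(m_\psi^2)}{\sqrt2\pi^2}\left(1-\frac32\omega_{3\pi}\right)
=-\left(1-\frac32\omega_{3\pi}\right)\times
\begin{cases}0.019\ \mathrm{GeV}^6,& J/\psi,\\ 0.066\ \mathrm{GeV}^6,&\psi',\end{cases} \label{pole}
\end{equation}
where $f_{3\pi}=0.0031\ \mathrm{GeV}^2$ at $2$ GeV \cite{BBL}. With $f_{Z_c}=0.42\cdot10^{-2}\ \mathrm{GeV}^4$ \cite{AAS}, this part of $H_T(Z_c\to J/\psi\pi)$ is $-1.2$ GeV for the asymptotic DA. It becomes $-3.1$ GeV for $\omega_{3\pi}=-1.1$ \cite{BBL}. The first conformal correction thus exceeds the leading term, and we do not quote a width for $Z_c(3900)$.

Equation (\ref{pole}) also indicates how strongly Eq.~(\ref{num}) relies on the duality ansatz. If this whole term were assigned to $Z(4430)$, it would give $|H_T(Z\to\psi'\pi)|\approx2.6$ GeV and would favor $\psi'\pi$ over $J/\psi\pi$. That is far above our central value, although still only about a quarter of the amplitude behind Eq.~(\ref{old}). This is a test of sensitivity and not a bound.

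\section{Summary and concluding remarks}
\label{sec:sum}

We have derived the leading connected contributions to the vertices of $Z_c(3900)$ and $Z(4430)$ with $J/\psi\pi$ and $\psi'\pi$, for both helicities and at nonzero pion momentum. They give the double spectral density (\ref{main}) and the sum rules (\ref{SR}) and (\ref{SRc}), in which the tetraquark pole is matched to a QCD singularity in the same variable. The even and odd twists arise separately from the two $C$-allowed octet operators. The result therefore applies to any other combination of the operators in Eq.~(\ref{fierz}) after rescaling two coefficients. It applies to hidden-bottom states after changing $m$.

The agreement of Eq.~(\ref{old}) with the measured width of $Z(4430)$ rests on a factorizable term and is not evidence for the $2S$ assignment. With the same current, current coupling and thresholds, the connected sum rule gives a pionic width of about half an MeV. It also gives $R_Z\approx0.2$, whereas the Belle product branching fractions correspond to a ratio of about ten, with large errors \cite{Belle2}.

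These estimates do not exclude the $2S$ assignment, because they rest on assumptions that the analytic result does not need. One is the rectangular duality ansatz. Another is the value of $f_Z$, which comes from a conventional two-point sum rule; the widths scale as $f_Z^{-2}$. A third is that the resonance saturates its duality interval. Under the stricter criterion of Ref.~\cite{LMS}, even the order-$\alpha_s$ term would be attributed to two-meson states, and the couplings would start at order $\alpha_s^2$.

\appendix*
\section{The traces and spectral densities}

Put $\bar r=p-r$. The required traces follow from
\begin{align}
\langle\slashed b\rangle&=(\varepsilon\cdot b)(m^2+r\cdot\bar r)-(\varepsilon\cdot r)(b\cdot\bar r)-(\varepsilon\cdot\bar r)(b\cdot r),\notag\\
\langle\gamma_{bc}\rangle&=m\left[(\varepsilon\cdot c)(p\cdot b)-(\varepsilon\cdot b)(p\cdot c)\right],\notag\\
\slashed K\gamma_{qK\eta}&=(K\cdot q)\gamma_{K\eta}-K^2\gamma_{q\eta}+(K\cdot\eta)\gamma_{qK}.
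\end{align}
In addition, $\langle\gamma_{bcd}\rangle$ is the determinant of the scalar products of $(p,\varepsilon,r)$ with $(b,c,d)$. At $\bar r^2=m^2$ one has $2p\cdot r=p^2+z\chi$, and the azimuthal average of $(e\cdot r)^2$ is $\kappa/2$. The results are collected in Table~\ref{tab:tr}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline\hline
$Y$ & $\langle Y\rangle_T$ & $\langle Y\rangle_L$\\ \hline
$\slashed\eta$ & $\kappa-\frac12(p^2-z\chi)$ & $z\bar z(\chi-2p^2-\Delta)$\\
$(K\cdot\eta)\slashed K$ & $\frac12\kappa(m^2+t-\frac12w)$ & $\frac12(U-2zp^2-z\Delta)(\bar zt-zm^2)$\\
$(K\cdot\eta)\slashed q$ & $\frac14\kappa\Delta(2z-1)$ & $\frac12(U-2zp^2-z\Delta)z\bar z\Delta$\\
$\gamma_{K\eta}$ & $-\frac12mU$ & $-\frac12m(U+z\Delta)$\\
$\gamma_{q\eta}$ & $-\frac12m\Delta$ & $-\frac12m\Delta$\\
$\gamma_{qK\eta}$ & $\frac14\Delta(t-z^2p^2-zw)$ & $-\frac12\Delta\kappa$\\
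$\slashed K\gamma_{qK\eta}$ & $\frac14m\Delta(t-z^2p^2)$ & $-\frac12m\Delta\kappa$\\ \hline\hline
\end{tabular}
\caption{Traces at $\bar r^2=m^2$, with $t=K^2$, $w=a\Delta$ and $U=p^2+z\chi+w$.}
\label{tab:tr}
\end{table}

On the double cut $\chi=0$, and
\begin{equation}
\kappa=z\bar zs_1-m^2,\qquad \zeta=\frac1{1+ax},\qquad x=\frac{z\Delta}{m^2},\qquad \Delta=s_2-s_1 .
\end{equation}
Define $\xi_T=z^2s_1/m^2$ and $\xi_L=2\kappa/m^2$. Equations (\ref{V}) and (\ref{repl}), without the delta functions, give
\begin{align}
\langle V_0\rangle_X&\to\frac{m\Delta}4\left[1-\zeta^2+\xi_X(\zeta^2-\zeta^3)\right],\notag\\
\langle V_1\rangle_T&\to\frac{3s_1}4(1-\zeta^2)-\frac{m^2}z(\zeta-\zeta^2)-\frac\kappa2\left[3-\zeta^2-2\zeta^3+\frac{\zeta^2-\zeta^3}z\right],\notag\\
\langle V_1\rangle_L&\to zs_1\left[3\bar z-(2-z)\zeta^2-(1-2z)\zeta^3\right]+\frac{z\Delta}2\left[3\bar z-(3-z)\zeta^2+2z\zeta^3\right]-m^2(\zeta-\zeta^3),\notag\\
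\langle V_2\rangle_T&\to\Delta\,\xi_T\zeta^3,\qquad\quad \langle V_2\rangle_L\to\Delta(\zeta^2+\xi_L\zeta^3).
\end{align}
The functions in Eq.~(\ref{main}) are
\begin{equation}
F_X^{(2)}=\int_0^1da\,\Phi(a)\langle V_0\rangle_X,\qquad F_X^{(3)}=\int_0^1da\,\langle2\bar aV_1-\bar a^2V_2\rangle_X .
\end{equation}
They are expressed through the moments $b_n=\int_0^1da\,2\bar a(1-\zeta^n)$,
\begin{equation}
b_1=1+\frac2x-\frac{2(1+x)}{x^2}\ln(1+x),\qquad b_2=1-\frac2x+\frac2{x^2}\ln(1+x),\qquad b_3=\frac x{1+x},
\end{equation}
because $\int_0^1da\,\bar a^2\zeta^2=b_1/x$ and $\int_0^1da\,\bar a^2\zeta^3=b_2/(2x)$. For $\Phi=3\bar a^2$ we arrive at
\begin{align}
F_X^{(2)}&=\frac{m^3}{4z}\left[x-3b_1+\frac32\xi_X(2b_1-b_2)\right],\notag\\
F_T^{(3)}&=\frac{s_1}4(3-2z)b_2-\frac{m^2}z(b_2-b_1)-\frac\kappa2\left[b_2+2b_3+\frac{b_3-b_2}z\right],\notag\\
F_L^{(3)}&=zs_1\left[(2-z)b_2+(1-2z)b_3\right]+\frac{z\Delta}2\left[(3-z)b_2-2zb_3\right]-m^2(b_3-b_1)-\frac{m^2b_1+\kappa b_2}z . \label{F}
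\end{align}

\end{document}
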